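\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\projdim}{\operatorname{proj\,dim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ltensor}{\otimes^{\mathsf{L}}}
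\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Quantitative rigidity of Ext and Tor]{Quantitative rigidity of Ext and Tor with coefficients in residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Ext, Tor, rigidity, Betti number, Bass number, Gruson's conjecture.}

\subjclass[2020]{13D07; 13D02, 13D05}

\begin{abstract}
For each prime $\fp$ of a commutative noetherian ring $R$ we find an integer $\rho$ such that, for all $R$-modules $M$ and all $n\ge\dim R_\fp$, the rank of $\Tor^R_{n+1}(k(\fp),M)$ is at most $\rho$ times the rank of $\Tor^R_n(k(\fp),M)$. Over an excellent ring $\rho$ can be chosen independently of $\fp$. The case of rank zero is the rigidity theorem of Christensen, Iyengar, and Marley. The same inequality holds for $\Ext_R^*(k(\fp),M)$ from degree $\dim R_\fp+\projdim_{R/\fp}k(\fp)$ on, and this degree is optimal for every prime of a countable ring or of an affine algebra over a field. The proof of optimality settles Gruson's conjecture on Ext from the field of fractions into a polynomial ring.
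\end{abstract}

\maketitle

\section{Introduction}

Over a commutative noetherian ring $R$, the flat and injective dimensions of a module $M$ can be read off from Tor and Ext with coefficients in the residue fields $k(\fp):=R_\fp/\fp R_\fp$. Christensen, Iyengar, and Marley \cite[Theorems 1.1 and 1.2]{CIM} proved that these functors are rigid in high degrees, with no finiteness assumption on $M$: once $\Tor_n^R(k(\fp),M)$ vanishes in a degree $n\ge\dim R_\fp$, it vanishes in all higher degrees, and the same goes for $\Ext^n_{R_\fp}(k(\fp),M_\fp)$.

There is no ring and no prime for which the range $n\ge\dim R_\fp$ can be enlarged; see Example~\ref{exa:range}. The conclusion, however, can be strengthened. The groups in question are vector spaces over $k(\fp)$, and it turns out that throughout this range the rank of each one controls the rank of the next, linearly and uniformly. Ranks are here cardinal numbers. The statement below is contained in Theorems~\ref{thm:primes} and~\ref{thm:uniform}.

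\begin{theorem}
\label{thm:1}
For each prime $\fp$ of a commutative noetherian ring $R$ there is an integer $\rho$, depending only on $R_\fp$, such that the inequalities
\begin{align*}
\rank_{k(\fp)}\Tor^R_{n+1}(k(\fp),M)&\le\rho\cdot\rank_{k(\fp)}\Tor^R_{n}(k(\fp),M)\,,\\
\rank_{k(\fp)}\Ext_{R_\fp}^{n+1}(k(\fp),M_\fp)&\le\rho\cdot\rank_{k(\fp)}\Ext_{R_\fp}^{n}(k(\fp),M_\fp)
\end{align*}
hold for all $R$-modules $M$ and all $n\ge\dim R_\fp$. If $R$ is excellent, then a single integer $\rho$ serves for all primes $\fp$.
\end{theorem}

Rigidity is the case where the right-hand side is zero. It also follows that finiteness of the rank in one degree $n\ge\dim R_\fp$ forces finiteness, with at most exponential growth, in all higher degrees.

For a finitely generated module over a local ring $R$, the first inequality bounds the ratios of consecutive Betti numbers. Ramras \cite{Ram} found such a bound over Cohen--Macaulay rings, and Avramov \cite[Problem 4.3.1]{Avr} asked whether the ratios are always bounded. Kimura \cite[Theorem 2.2]{Kim} recently showed that they are, with a constant independent of the finitely generated module, in degrees $n\ge\depth R+\edim R+1$. Theorem~\ref{thm:1} removes finite generation, lowers the degree to $\dim R$, and makes the constant uniform on the spectrum. For finitely generated modules we lower the degree further, to $\dim R-1$, and show that it cannot in general go below that; see Proposition~\ref{prp:finite} and Example~\ref{exa:pure}. The mechanism is the vanishing of a map on Tor, of a kind that also follows from the uniform Artin--Rees theorem of Aberbach, Hosry, and Striuli \cite{AHS}; see Remark~\ref{rmk:AHS}.

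The range of rigidity for $\Ext_R^*(k(\fp),M)$ is a more delicate matter. It is given as $n\ge2\dim R$ in \cite[Theorem 1.3]{CIM}, where it is also observed that $n\ge\dim R_\fp+\projdim_RR_\fp$ suffices. Christensen, Ferraro, and Thompson \cite[Porism 3.2]{CFT} improved the first bound to $\dim R$; for rings of finite dimension their proof gives $\dim R_\fp+\dim R/\fp$. The bound in the next result, which is part of Theorem~\ref{thm:ext}, is never larger than any of these. It can be smaller than all of them; see Example~\ref{exa:better}.

\begin{theorem}
\label{thm:2}
With $R$, $\fp$, and $\rho$ as in Theorem~\ref{thm:1}, the inequality
\[
\rank_{k(\fp)}\Ext_{R}^{n+1}(k(\fp),M)\le\rho\cdot\rank_{k(\fp)}\Ext_{R}^{n}(k(\fp),M)
\]
holds for all $R$-modules $M$ and all $n\ge\dim R_\fp+\projdim_{R/\fp}k(\fp)$.
\end{theorem}

The bound $\dim R$ is shown in \cite{CFT} to be sharp by an example at the maximal ideal of a Cohen--Macaulay local ring. For two large classes of rings we determine the exact range of rigidity at every prime. The proof is in Proposition~\ref{prp:one} and Theorem~\ref{thm:affine}.

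\begin{theorem}
\label{thm:3}
Suppose that the commutative noetherian ring $R$ is countable, or is a finitely generated algebra over a field. For every prime $\fp$ there is an $R$-module $M$ such that the least $n$ with $\Ext^n_R(k(\fp),M)\ne0$ is $\dim R_\fp+\projdim_{R/\fp}k(\fp)$.
\end{theorem}

The main step is the following computation, carried out in Theorem~\ref{thm:gruson}.

\begin{theorem}
\label{thm:4}
Let $k$ be a field of cardinality $\aleph_s$, where $s:=0$ if $k$ is finite. If $A=k[x_1,\dots,x_e]$ is a polynomial ring with field of fractions $Q$, then
\[
\Ext_A^i(Q,A)\ne0\quad\text{if and only if}\quad i=\min\{e,s+1\}\,.
\]
\end{theorem}

This statement was conjectured by Gruson and is recorded by Thorup \cite{Tho}, who proved that $\Ext^1_A(Q,A)$ vanishes when $k$ is uncountable and $e\ge2$. Nakamura \cite{Nak} proved that $\Ext_A^*(Q,A)$ is never zero, and thereby completed the case $\min\{e,s+1\}\le2$. To our knowledge the other cases were open. What we add is the vanishing in all degrees below $\min\{e,s+1\}$.

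\begin{center}
$\ast \ \ \ast \ \ \ast$
\end{center}
\noindent
From here on, $R$ denotes a commutative noetherian ring. Section~\ref{sec:prelim} collects the facts we quote and proves a factorization lemma for Koszul complexes. The constant $\rho$ is introduced in Section~\ref{sec:local}, and its dependence on the prime is the subject of Section~\ref{sec:uniform}. Sections~\ref{sec:ext} and~\ref{sec:affine} treat $\Ext_R^*(k(\fp),M)$. The examples in Section~\ref{sec:exa} test the bounds and hypotheses.

\section{Koszul complexes and flat modules}
\label{sec:prelim}

Notation for complexes is as in \cite{CIM}. In particular, $\sup$ and $\inf$ of a graded module refer to the degrees in which it is nonzero, and $\simeq$ marks isomorphisms in the derived category. The Koszul complex on a sequence $\bsx$ in $R$ is written $K(\bsx;R)$, or just $K(\bsx)$.

\subsection*{Depth and width}
Consider a local ring $(R,\fm,k)$ of dimension $d$ and an $R$-complex $M$, and put $\depth_RM=\inf\Ext_R^*(k,M)$ and $\width_RM=\inf\Tor^R_*(k,M)$. These numbers are at least $-\sup\hh_*(M)$ and $-\sup\hh^*(M)$, respectively. For every system of parameters $\bsx$ there are equalities
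\begin{equation}
\label{eq:koszul}
\begin{aligned}
\sup\hh_*(K(\bsx)\otimes_RM)&=d-\depth_RM\,,\\
\sup\hh^*(\Hom_R(K(\bsx),M))&=d-\width_RM\,.
\end{aligned}
\end{equation}
They follow from \cite[Theorems 2.1 and 4.1]{FI}, since $K(\bsx)$ is self-dual and local (co)homology depends on an ideal only through its radical.

By theorems of Hochster \cite{Hoc75} and Andr\'e \cite{And}, every local ring has a big Cohen--Macaulay module: a module $B\ne\fm B$ on which some system of parameters is a regular sequence. It has depth $d$ by \eqref{eq:koszul}. Matlis duality $(-)^\vee$ interchanges $\Ext^i_R(k,-)$ and $\Tor_i^R(k,-)$, so
\begin{equation}
\label{eq:big}
\width_RB^\vee=d=\depth_RB^{\vee\vee}\,.
\end{equation}

\subsection*{Flat modules}
Now let $R$ be arbitrary again. Every flat $R$-module $F$ satisfies
\begin{equation}
\label{eq:flat}
\projdim_RF\le\dim R\,,\qquad\text{and}\qquad\projdim_RF\le s+1\ \text{ if }\ |R|\le\aleph_s\,,
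\end{equation}
where $s$ is a natural number. For the first bound see \cite[Proposition 6]{Jen} and \cite[II.3.2.6]{RG}, and for the second \cite[Theorem 7.10]{GJ}. Both apply to the $R/\fp$-module $k(\fp)$. Moreover, as $R_\fp$ is flat, $R/\fp\otimes_R-$ carries a projective resolution of $R_\fp$ to one of $k(\fp)$, so $\projdim_{R/\fp}k(\fp)\le\projdim_RR_\fp$. This justifies the comparisons made before Theorem~\ref{thm:2}.

\subsection*{A factorization}
The lemma below is an explicit form of the familiar fact that sequences in a noetherian ring are proregular; compare Greenlees and May \cite[Section~1]{GM}.

\begin{lemma}
\label{lem:factor}
For every sequence $\bsx=x_1,\dots,x_d$ in $R$ there exist an ideal $\fb=(x_1^{t_1},\dots,x_d^{t_d})$, with all $t_i\ge1$, and a morphism $R/\fb\to K(\bsx)$ in the derived category that induces the canonical surjection $R/\fb\to R/(\bsx)$ on $\hh_0$.

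For $t_i$ one can take any positive integer with $(\fb_{i-1}:x_i^{t_i})=(\fb_{i-1}:x_i^{t_i-1})$, where $\fb_{i-1}=(x_1^{t_1},\dots,x_{i-1}^{t_{i-1}})$.
\end{lemma}

\begin{proof}
Such integers exist because $R$ is noetherian. We construct morphisms $\varphi_i\colon R/\fb_i\to K(x_1,\dots,x_i)$ recursively, starting with the identity of $R$. Put $S=R/\fb_{i-1}$, $x=x_i$, and $t=t_i$. The complex
\[
T:=\quad 0\lra S/(0:_Sx^t)\xra{\ x^t\ }S\lra0\,,
\]
in degrees $1$ and $0$, has injective differential, so $T\simeq S/x^tS=R/\fb_i$. By the choice of $t$, multiplication by $x^{t-1}$ is a well-defined map $S/(0:_Sx^t)\to S$. Together with the identity in degree $0$ it gives a chain map $T\to K(x)\otimes_RS$. Let $\varphi_i$ be the composite
\[
R/\fb_i\simeq T\lra K(x)\otimes_RS\xra{\ K(x)\otimes\varphi_{i-1}\ }K(x)\otimes_RK(x_1,\dots,x_{i-1})\,.
\]
On $\hh_0$ each of these maps sends the class of $1$ to the class of $1$.
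\end{proof}

A morphism between modules in the derived category is determined by its effect on $\hh_0$. Hence, for every ideal $\fp\supseteq(\bsx)$, the surjection $R/\fb\to R/\fp$ factors as
\begin{equation}
\label{eq:factor}
R/\fb\lra K(\bsx)\lra R/\fp\,.
\end{equation}

\section{Local rings}
\label{sec:local}

Fix a local ring $(R,\fm,k)$ of dimension $d$. The Betti and Bass numbers of an $R$-complex $M$ are the cardinals
\[
\beta_n(M):=\rank_k\Tor_n^R(k,M)\qquad\text{and}\qquad\mu^n(M):=\rank_k\Ext^n_R(k,M)\,.
\]
Call an $\fm$-primary ideal $\fb$ \emph{admissible} if the surjection $R/\fb\to k$ factors, in the derived category, through the Koszul complex on a system of parameters. Admissible ideals exist by \eqref{eq:factor}, and we set
\[
\rho(R):=\min\{\length_R(\fm/\fb)\mid\fb\text{ is admissible}\}\,.
\]
Lemma~\ref{lem:factor} gives an upper bound for $\rho(R)$ in terms of colon ideals. If $R$ is Cohen--Macaulay, then all $t_i$ can be taken to be $1$, so $\rho(R)<\length_RR/(\bsx)$ for every system of parameters $\bsx$.

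\begin{lemma}
\label{lem:count}
Let $T$ be a half-exact functor, of either variance, from $R$-modules of finite length to $R$-modules, with $\fm T(k)=0$. If $L$ has length $\ell$ and $V$ is a subquotient of $T(L)$ with $\fm V=0$, then $\rank_kV\le\ell\cdot\rank_kT(k)$.
\end{lemma}

\begin{proof}
By induction on $\ell$, the module $T(L)$ has a filtration with $\ell$ factors, each a subquotient of $T(k)$. The induced filtration of $V$ has the same property.
\end{proof}

\begin{proposition}
\label{prp:local}
Every $R$-complex $M$ satisfies
\begin{alignat*}{2}
\beta_{n+1}(M)&\le\rho(R)\,\beta_n(M)&\quad&\text{for all }n\ge d-\depth_RM\,,\\
\mu^{n+1}(M)&\le\rho(R)\,\mu^n(M)&&\text{for all }n\ge d-\width_RM\,.
\end{alignat*}
\end{proposition}

\begin{proof}
Choose an admissible ideal $\fb$ such that $\fm/\fb$ has length $\rho(R)$, and a system of parameters $\bsx$ such that $R/\fb\to k$ factors through $K:=K(\bsx)$. The sequence $0\to\fm/\fb\to R/\fb\to k\to0$ induces exact sequences
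\begin{gather*}
\Tor^R_{n+1}(R/\fb,M)\xra{\ \alpha\ }\Tor^R_{n+1}(k,M)\lra\Tor^R_n(\fm/\fb,M)\,,\\
\Ext_R^n(\fm/\fb,M)\lra\Ext_R^{n+1}(k,M)\xra{\ \gamma\ }\Ext_R^{n+1}(R/\fb,M)\,.
\end{gather*}
The map $\alpha$ factors through $\hh_{n+1}(K\otimes_RM)$, which by \eqref{eq:koszul} is zero for $n\ge d-\depth_RM$. For such $n$, therefore, $\Tor^R_{n+1}(k,M)$ embeds in $\Tor_n^R(\fm/\fb,M)$. Likewise $\gamma$ factors through $\hh^{n+1}(\Hom_R(K,M))$, so for $n\ge d-\width_RM$ the vector space $\Ext_R^{n+1}(k,M)$ is a quotient of $\Ext_R^n(\fm/\fb,M)$. Now apply Lemma~\ref{lem:count} to the functors $\Tor_n^R(-,M)$ and $\Ext_R^n(-,M)$.
\end{proof}

\begin{remark}
\label{rmk:AHS}
The main theorem of \cite{AHS}, applied to the ideal $\fm$, yields an integer $t$ such that $\Tor^R_{n+1}(R/\fm^t,M)\to\Tor^R_{n+1}(k,M)$ is zero for all $n\ge d$ and all finitely generated modules $M$, and hence for all modules. That theorem could thus replace Lemma~\ref{lem:factor} in the proof above, for modules and $n\ge d$, with a different constant. As far as we know, this consequence has not been drawn before. The factorization through a Koszul complex is much easier to obtain, and it is what the proofs of Proposition~\ref{prp:finite} and Theorems~\ref{thm:uniform} and~\ref{thm:ext} use.
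\end{remark}

For finitely generated modules one gains a degree by omitting the last parameter.

\begin{proposition}
\label{prp:finite}
If $d\ge1$, then there is an integer $C$ such that $\beta_{n+1}(M)\le C\beta_n(M)$ holds for all finitely generated $R$-modules $M$ and all $n\ge d-1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:factor} to a part $\bsx=x_1,\dots,x_{d-1}$ of a system of parameters. The resulting local ring $S:=R/\fb$ has dimension one, so there is an integer $C$ such that every ideal of $S$ is generated by $C$ elements; see \cite[Chapter 3]{Sal}. A submodule of $S^b$ has a filtration whose $b$ factors are isomorphic to ideals, so it is generated by $Cb$ elements.

Let $F$ be the minimal free resolution of $M$, put $G=S\otimes_RF$, and let $n\ge d-1$. By \eqref{eq:factor} the natural map
\[
\hh_{n+1}(G)=\Tor^R_{n+1}(S,M)\lra\Tor_{n+1}^R(k,M)=G_{n+1}/\fm G_{n+1}
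\]
factors through $\hh_{n+1}(K(\bsx)\otimes_RM)=0$. Thus the kernel of $G_{n+1}\to G_n$ lies in $\fm G_{n+1}$, and so the image of this map needs exactly $\beta_{n+1}(M)$ generators. The image is a submodule of $G_n\cong S^{\beta_n(M)}$, and the inequality follows.
\end{proof}

\section{Uniform bounds}
\label{sec:uniform}

Localization turns Proposition~\ref{prp:local} into the following statement, which contains the inequalities in Theorem~\ref{thm:1}.

\begin{theorem}
\label{thm:primes}
For every prime $\fp$ of $R$ and every $R$-complex $M$ there are inequalities
\[
\rank_{k(\fp)}\Tor^R_{n+1}(k(\fp),M)\le\rho(R_\fp)\cdot\rank_{k(\fp)}\Tor^R_{n}(k(\fp),M)
\]
for $n\ge\dim R_\fp+\sup\hh_*(M)$, and
\[
\rank_{k(\fp)}\Ext_{R_\fp}^{n+1}(k(\fp),M_\fp)\le\rho(R_\fp)\cdot\rank_{k(\fp)}\Ext_{R_\fp}^{n}(k(\fp),M_\fp)
\]
for $n\ge\dim R_\fp+\sup\hh^*(M)$.
\end{theorem}

\begin{proof}
The depth and width of the $R_\fp$-complex $M_\fp$ are at least $-\sup\hh_*(M)$ and $-\sup\hh^*(M)$, respectively. Since $\Tor_*^R(k(\fp),M)\cong\Tor_*^{R_\fp}(k(\fp),M_\fp)$, both claims follow from Proposition~\ref{prp:local}.
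\end{proof}

The next result completes the proof of Theorem~\ref{thm:1}, as excellent rings satisfy its hypothesis. Under the same hypothesis Kimura \cite[Proposition 3.2]{Kim} proves, also by restricting to open subsets of $V(\fp)$, that the curvature of $k(\fp)$ is semicontinuous. Some hypothesis is needed; see Example~\ref{exa:nonuniform}.

\begin{theorem}
\label{thm:uniform}
If for every prime $\fp$ the regular locus of $R/\fp$ contains a nonempty open set, then the function $\fq\mapsto\rho(R_\fq)$ is bounded on $\Spec R$.
\end{theorem}

\begin{proof}
Suppose not, and choose a closed set minimal among those on which the function is unbounded. It is irreducible, so it has the form $V(\fp)$ for a prime $\fp$. For every $f\notin\fp$ the function is bounded on $V(\fp+(f))$. To reach a contradiction it is thus enough to find an $f\notin\fp$ such that it is bounded on $V(\fp)\setminus V(f)$.

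Put $h=\dim R_\fp$ and choose $\bsx=x_1,\dots,x_h$ in $\fp$ that is a system of parameters for $R_\fp$. Let $\fb$ be the ideal of $R$ provided by Lemma~\ref{lem:factor}; the prime $\fp$ is minimal over it. Take a filtration of $\fp/\fb$ with factors $R/\fp_j$ for primes $\fp_j$, and let $\ell$ be the number of indices with $\fp_j=\fp$. The other $\fp_j$ contain $\fb$, so they are not contained in $\fp$. Hence there is an element $f\notin\fp$ that lies in every $\fp_j\ne\fp$ and is such that $(R/\fp)_f$ is regular.

Let $\fq\in V(\fp)\setminus V(f)$ and put $S=R_\fq$. Choose $\bsy=y_1,\dots,y_g$ in $\fq S$ that maps to a regular system of parameters for $S/\fp S$; then $K(\bsy;S)\otimes_RR/\fp\simeq k(\fq)$. By the choice of $f$, the module $S/\fb S$ has a filtration with $\ell+1$ factors, all isomorphic to $S/\fp S$. It follows that
\[
K(\bsy;S)\otimes_RR/\fb\simeq S/\fb'\,,\quad\text{where }\fb':=\fb S+(\bsy)\,,
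\]
and that $S/\fb'$ has length $\ell+1$. Applying $K(\bsy;S)\otimes_R-$ to \eqref{eq:factor} now shows that the surjection $S/\fb'\to k(\fq)$ factors through $K(\bsy,\bsx;S)$. The ideal $(\bsy,\bsx)S$ contains $\fb'$, so it is $\fq S$-primary, and $g+h\le\dim S$. Thus $\bsy,\bsx$ is a system of parameters for $S$. This means that $\fb'$ is admissible, so $\rho(R_\fq)\le\ell$.
\end{proof}

\section{Global Ext}
\label{sec:ext}

For the whole of this section we fix a prime $\fp$ of $R$ and put
\[
h:=\dim R_\fp\qquad\text{and}\qquad c:=\projdim_{R/\fp}k(\fp)\,.
\]
We assume that $c$ is finite; otherwise Theorem~\ref{thm:2} is vacuous. To repeat the argument from Section~\ref{sec:local}, one needs the projective dimension over $R$ of a Koszul complex over $R_\fp$.

\begin{lemma}
\label{lem:pd}
If $\bsx$ is a system of parameters for $R_\fp$, then $K:=K(\bsx;R_\fp)$ is isomorphic, in the derived category of $R$, to a complex of projective $R$-modules concentrated in degrees $0,\dots,h+c$.
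\end{lemma}

\begin{proof}
After multiplying by units we may assume that $\bsx$ comes from a sequence in $\fp$, which we also call $\bsx$. There are then $u\in R\setminus\fp$ and $m\ge1$ with $u\fp^m\subseteq(\bsx)$.

We first show that $\Ext_R^i(R_\fp,N)=0$ for $i>c$ whenever $N$ is an $R$-module killed by $(\bsx)$. The element $u$ kills $\fp^mN$ and acts invertibly on $R_\fp$, so $\Ext_R^*(R_\fp,\fp^mN)=0$. The quotient $N/\fp^mN$ has a finite filtration by $R/\fp$-modules $N'$. For each of these, flatness of $R_\fp$ gives
\[
\Ext_R^i(R_\fp,N')\cong\Ext^i_{R/\fp}(k(\fp),N')\,,
\]
and this is zero for $i>c$.

Now let $M$ be any $R$-module. Adjunction gives
\[
\RHom_R(K,M)\simeq\RHom_R(R_\fp,\Hom_R(K(\bsx;R),M))\,.
\]
The cohomology of $\Hom_R(K(\bsx;R),M)$ lies in degrees $0,\dots,h$ and is killed by $(\bsx)$. By the previous paragraph, $\hh^i(\RHom_R(K,M))=0$ for $i>h+c$.

Let $P$ be a projective resolution of $K$ over $R$ with $P_i=0$ for $i<0$, and let $C$ be the cokernel of $P_{h+c+1}\to P_{h+c}$. As $P$ is exact above degree $h$, one has $\Ext^1_R(C,M)\cong\hh^{h+c+1}(\RHom_R(K,M))=0$ for all $M$. Thus $C$ is projective, and $0\to C\to P_{h+c-1}\to\cdots\to P_0\to0$ is the desired complex.
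\end{proof}

\begin{theorem}
\label{thm:ext}
For every $R$-complex $M$ and every $n\ge h+c+\sup\hh^*(M)$ one has
\[
\rank_{k(\fp)}\Ext_{R}^{n+1}(k(\fp),M)\le\rho(R_\fp)\cdot\rank_{k(\fp)}\Ext_{R}^{n}(k(\fp),M)\,.
\]
In particular, if $\Ext_R^n(k(\fp),M)$ vanishes for one such $n$, then it vanishes for all larger $n$.
\end{theorem}

\begin{proof}
Choose an admissible ideal $\fb$ of $R_\fp$ such that $L:=\fp R_\fp/\fb$ has length $\rho(R_\fp)$. The surjection $R_\fp/\fb\to k(\fp)$ factors through a complex $K$ as in Lemma~\ref{lem:pd}, in the derived category of $R_\fp$ and hence in that of $R$. In the exact sequence of $R_\fp$-modules
\[
\Ext_R^n(L,M)\lra\Ext_R^{n+1}(k(\fp),M)\lra\Ext_R^{n+1}(R_\fp/\fb,M)
\]
the second map therefore factors through $\hh^{n+1}(\RHom_R(K,M))$. This module is zero by Lemma~\ref{lem:pd} and the assumption on $n$, so the first map is surjective. Apply Lemma~\ref{lem:count}, over $R_\fp$, to the functor $\Ext_R^n(-,M)$.
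\end{proof}

We turn to optimality. A module $M$ with $\inf\Ext_R^*(k(\fp),M)=h+c$ shows that rigidity, and with it any inequality as above, fails in degree $h+c-1$. By \eqref{eq:flat}, the next result provides such a module for every prime of a countable ring.

\begin{proposition}
\label{prp:one}
If $c\le1$, then there is an $R$-module $M$ with
\[
\inf\Ext_R^*(k(\fp),M)=h+c\,.
\]
\end{proposition}

\begin{proof}
Let $B$ be a big Cohen--Macaulay module over $R_\fp$ and $V=B^{\vee\vee}$ its double Matlis dual over $R_\fp$. Since $\Ext_R^*(k(\fp),V)\cong\Ext^*_{R_\fp}(k(\fp),V)$, it follows from \eqref{eq:big} that $\inf\Ext_R^*(k(\fp),V)=h$. This settles the case $c=0$.

If $c=1$, then $\fp$ is strictly contained in a maximal ideal $\fm$. Choose a surjection $R_\fm^{(I)}\to V$. Its source is a pure submodule of $W:=(\widehat{R_\fm})^I$. Its target has the form $\Hom_{R_\fm}(B^\vee,E(R/\fp))$, where $E(-)$ denotes the injective envelope, so it is a pure-injective $R_\fm$-module. The surjection therefore extends to $W$, which gives an exact sequence
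\[
0\lra M\lra W\lra V\lra0\,.
\]
For $E=E(R/\fm)$ one has $\widehat{R_\fm}\cong\Hom_R(E,E)$ and $E_\fp=0$, so
\[
\Ext_R^i(k(\fp),W)\cong\Hom_R(\Tor_i^R(k(\fp),E),E)^I=0\quad\text{for all }i\,.
\]
Hence $\Ext_R^{i}(k(\fp),M)\cong\Ext_R^{i-1}(k(\fp),V)$ for all $i$, and $M$ is as required.
\end{proof}

For larger $c$ the difficulty lies in making the lower Ext groups vanish. The next lemma takes care of nonvanishing.

\begin{lemma}
\label{lem:nonzero}
If $B$ is an $R$-module with $k(\fp)\otimes_RB\ne0$, then there is a set $I$ such that $\inf\Ext_R^*(k(\fp),B^{(I)})\le h+c$.
\end{lemma}

\begin{proof}
Let $K$ be as in Lemma~\ref{lem:pd} and $P\simeq K$ a bounded complex of projective $R$-modules. Choose $I$ such that every $P_i$ is a summand of $R^{(I)}$. If the asserted inequality fails, then $\Ext_R^*(k(\fp),B^{(I)})=0$ by Theorem~\ref{thm:ext}. As $P\otimes_RB$ is a bounded complex of summands of $B^{(I)}$, it follows that $\RHom_R(k(\fp),P\otimes_RB)$ is acyclic.

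On the other hand, $P\otimes_RB\simeq K\otimes_RB$. The homology modules of this complex are $R_\fp$-modules killed by a power of $\fp$, and the one in degree $0$ maps onto $k(\fp)\otimes_RB\ne0$. With $j=\sup\hh_*(K\otimes_RB)$ one thus has
\[
\hh_j(\RHom_R(k(\fp),P\otimes_RB))\cong\Hom_R(k(\fp),\hh_j(K\otimes_RB))\ne0\,,
\]
a contradiction.
\end{proof}

\section{Affine algebras}
\label{sec:affine}

Here $k$ is a field, and the ordinal $s$ is defined by $|k|=\aleph_s$, with $s=0$ if $k$ is finite. The first result contains Theorem~\ref{thm:4}. The use of subfields of increasing cardinality goes back to Osofsky's computation \cite{Oso} of the projective dimension of a field of rational functions.

\begin{theorem}
\label{thm:gruson}
Let $A=k[x_1,\dots,x_e]$ be a polynomial ring, $Q$ its field of fractions, and $F$ a nonzero free $A$-module. Then $\Ext_A^i(Q,F)$ is nonzero precisely when $i$ equals $r:=\min\{e,s+1\}$.
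\end{theorem}

\begin{proof}
The groups vanish for $i>r$ by \eqref{eq:flat}. They do not all vanish, because $\RHom_A(Q,A)$ is not acyclic, by Nakamura \cite[Theorem 1.1]{Nak}. It remains to prove vanishing for $i<r$. For $r\le1$ this is clear, since $\Hom_A(Q,F)=0$ when $e\ge1$. Assume $r\ge2$, so that $|k|\ge\aleph_{r-1}$, and choose subfields
\[
k_1\subset k_2\subset\cdots\subset k_r\subseteq k\quad\text{with}\quad|k_j|=\aleph_{j-1}\,.
\]
For $0\le j\le r$ let $U_j$ be the multiplicative set generated by the elements $x_i-a$ with $1\le i\le j$ and $a\in k_i$. We prove by induction on $j$ that
\begin{equation*}
\tag{1}
\Ext_A^i(U_j^{-1}A,F)=0\quad\text{for all }i<j\,.
\end{equation*}
For $j=0$ there is nothing to prove. For every multiplicative set $U\supseteq U_j$, adjunction gives
\[
\RHom_A(U^{-1}A,F)\simeq\RHom_A(U^{-1}A,\RHom_A(U_j^{-1}A,F))\,.
\]
Thus, if (1) holds for $j$, then $\Ext^i_A(U^{-1}A,F)=0$ for $i<j$, and
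\begin{equation*}
\tag{2}
\Ext_A^j(U^{-1}A,F)\cong\Hom_A(U^{-1}A,H)\,,\quad\text{where }H:=\Ext_A^j(U_j^{-1}A,F)\,.
\end{equation*}
In particular, the theorem follows from the case $j=r$ of (1).

Assume that (1) holds for some $j<r$. Every element in the image of a homomorphism $U_{j+1}^{-1}A\to H$ is divisible by all elements of $U_{j+1}$. By (2), the induction step therefore reduces to proving
\begin{equation*}
\tag{3}
\bigcap_{a\in k_{j+1}}(x_{j+1}-a)H=0\,.
\end{equation*}
For $j=0$ one has $H=F$, and (3) holds because $k_1$ is infinite.

Let $j\ge1$ and put $A_j=k_j[x_1,\dots,x_j]$. This ring contains $U_j$ and has cardinality $\aleph_{j-1}$, so $U_j^{-1}A_j$ has a resolution $P$ by free $A_j$-modules of cardinality at most $\aleph_{j-1}$. As $A$ is flat over $A_j$, the complex $A\otimes_{A_j}P$ is a free resolution of $U_j^{-1}A$. Hence
\[
H\cong\hh^j(\Hom_{A_j}(P,F))\,,
\]
with $A$ acting through $F$. Write $F=A^{(I)}$, and let $f\colon P_j\to F$ be a cocycle whose class $[f]$ lies in the intersection in (3). The image of $f$ has at most $\aleph_{j-1}$ elements, so there is a field $k'$ of cardinality $\aleph_{j-1}$, with $k_j\subseteq k'\subseteq k$, such that
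\[
f(P_j)\subseteq k'[x_1,\dots,x_e]^{(I)}\,.
\]
Only $\aleph_{j-1}$ elements of $k$ are algebraic over $k'$, so some $a\in k_{j+1}$ is transcendental over $k'$. Its powers are linearly independent over $k'$, so there is a $k'$-linear map
\[
\sigma\colon k\lra k'[x_{j+1}]\quad\text{with}\quad\sigma(a^n)=x_{j+1}^n\ \text{ for all }n\ge0\,.
\]
Define $\theta\colon A\to A$ as follows. Given $g\in A$, substitute $a$ for $x_{j+1}$, write the result as $\sum_mc_mm$ with $c_m\in k$ and $m$ running through the monomials in the other variables, and set $\theta(g)=\sum_m\sigma(c_m)m$. The map $\theta$ is linear over $k'[x_i\mid i\ne j+1]$, and hence over $A_j$. It is zero on $(x_{j+1}-a)A$. It fixes the powers of $x_{j+1}$, so it is the identity on $k'[x_1,\dots,x_e]$.

Let $\theta$ act on $F$ coordinatewise. Being $A_j$-linear, it induces an additive endomorphism $\theta_*$ of $H$, which is zero on $(x_{j+1}-a)H$. Since $\theta f=f$ and $[f]$ lies in $(x_{j+1}-a)H$, we get $[f]=\theta_*[f]=0$. This proves (3).
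\end{proof}

To pass from polynomial rings to affine algebras that need not be Cohen--Macaulay, we use an affine analogue of a theorem of Griffith \cite{Gri} on complete local rings. It is deduced from the following theorem of Hochster and Huneke \cite{HH}; see also \cite[Theorem 5.1]{SS}. If $S$ is an $\mathbb N$-graded domain, finitely generated over a field $S_0$ of positive characteristic, then $S$ has an extension domain $S^{+\mathrm{GR}}$, graded by the nonnegative rationals, on which every homogeneous system of parameters for $S$ is a regular sequence.

\begin{lemma}
\label{lem:free}
Let $D$ be a domain that is a module-finite extension of a polynomial ring $P=k[z_1,\dots,z_d]$. There is a nonzero $D$-module $B$ that is free over $P$. Every such module satisfies $k(\fp)\otimes_DB\ne0$ for all primes $\fp$ of $D$.
\end{lemma}

\begin{proof}
Write $D=P[u_1,\dots,u_m]$ and fix a monic equation over $P$ for each $u_j$. Let $w\ge1$ bound the total degrees of the coefficients of these equations. Inside $D[t]$, graded by the degree in $t$, consider the graded subrings
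\[
P':=k[t,z_1t,\dots,z_dt]\ \subseteq\ S:=P'[u_1t^w,\dots,u_mt^w]\,.
\]
The first is a polynomial ring in the variables $\boldsymbol z=t,z_1t,\dots,z_dt$. By the choice of $w$ each $u_jt^w$ is integral over $P'$, so $S$ is module-finite over $P'$. As $S[t^{-1}]=D[t,t^{-1}]$, one has $S/(t-1)\cong D$, and likewise $P'/(t-1)\cong P$. It thus suffices to find a nonzero $S$-module $G$ that is free over $P'$, for then $B=G/(t-1)G$ will do. By the graded Nakayama lemma, it is enough that $G$ be nonzero and $\mathbb N$-graded, with no Koszul homology on $\boldsymbol z$ in positive degrees.

If $k$ has positive characteristic, take for $G$ the sum of the components of integer degree in $S^{+\mathrm{GR}}$. It is a direct summand as an $S$-module, and it contains $1$.

Suppose $k$ has characteristic zero. Choose a finitely generated $\mathbb Z$-subalgebra $\Lambda$ of $k$ that contains the scalars occurring in the monic equations and in a finite set of defining relations for the $k$-algebra $S$ on the given generators. Let $P'_\Lambda\subseteq S_\Lambda$ be the $\Lambda$-subalgebras of $S$ on the generators of $P'$ and $S$, respectively. This extension is module-finite, and $k\otimes_\Lambda S_\Lambda\cong S$.

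For each maximal ideal $\fn$ of $\Lambda$ the field $\Lambda/\fn$ is finite. There is a prime of $S_\Lambda$ lying over $\fn P'_\Lambda$, and passing to the ideal generated by its homogeneous elements we may take it to be homogeneous. The quotient by this prime is a graded domain, module-finite over the polynomial ring $P'_\Lambda/\fn P'_\Lambda$. The construction in positive characteristic now gives an $\mathbb N$-graded $S_\Lambda$-module $G(\fn)$ without higher Koszul homology on $\boldsymbol z$, and an element $g_\fn\in G(\fn)_0$ whose annihilator in $\Lambda$ is $\fn$. Set
\[
G:=k\otimes_\Lambda\bigoplus_{i\ge0}\prod_{\fn}G(\fn)_i\,.
\]
This is an $\mathbb N$-graded $S$-module. Products are exact and $k$ is flat over $\Lambda$, so $G$ has no higher Koszul homology on $\boldsymbol z$. The annihilator in $\Lambda$ of the family $(g_\fn)$ is $\bigcap\fn=0$, so $G$ is nonzero.

For the last claim, note that $\Hom_D(B,\Hom_P(D,P))\cong\Hom_P(B,P)\ne0$. Hence $B$ maps onto a nonzero submodule $J$ of $\Hom_P(D,P)$. The $D$-module $J$ is finitely generated and torsion-free, so $k(\fp)\otimes_DJ\ne0$ for every prime $\fp$, by Nakayama's lemma.
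\end{proof}

\begin{theorem}
\label{thm:affine}
Let $R$ be a finitely generated $k$-algebra and $\fp$ a prime of $R$. There is an $R$-module $M$ with
\[
\inf\Ext_R^*(k(\fp),M)=\dim R_\fp+\projdim_{R/\fp}k(\fp)\,,
\]
and this number equals $\dim R_\fp+\min\{\dim R/\fp,\,s+1\}$.
\end{theorem}

\begin{proof}
Define $h$ and $c$ as in Section~\ref{sec:ext}, and put $e=\dim R/\fp$ and $r=\min\{e,s+1\}$. By \eqref{eq:flat} one has $c\le r$.

Choose a prime $\fq\subseteq\fp$ such that $\fp/\fq$ has height $h$ in $D:=R/\fq$. By Noether normalization, $D$ is module-finite over a polynomial subring
\[
P=k[y_1,\dots,y_h,x_1,\dots,x_e]\quad\text{with}\quad(\fp/\fq)\cap P=(y_1,\dots,y_h)\,.
\]
Lemmas~\ref{lem:free} and~\ref{lem:nonzero} provide a $D$-module $M$ that is free over $P$ and satisfies
\[
\inf\Ext_R^*(k(\fp),M)\le h+c\le h+r\,.
\]
Both assertions follow once we show that $\Ext_R^i(k(\fp),M)=0$ for $i<h+r$.

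Lift the variables of $P$ to $R$. The lifts of the $y_i$ lie in $\fp$. Those of the $x_i$ make $R$ an algebra over $A=k[x_1,\dots,x_e]$, and no nonzero element of $A$ maps into $\fp$. With $Q$ the field of fractions of $A$, one thus has $k(\fp)\Ltensor_AQ\simeq k(\fp)$. Put $M_j=M/(y_1,\dots,y_j)M$. Adjunction gives
\[
\RHom_R(k(\fp),M_h)\simeq\RHom_R(k(\fp),\RHom_A(Q,M_h))\,.
\]
The $A$-module $M_h$ is free, so Theorem~\ref{thm:gruson} yields $\Ext^i_R(k(\fp),M_h)=0$ for $i<r$.

For $1\le j\le h$ the element $y_j$ is regular on $M_{j-1}$ and kills $k(\fp)$. Hence all the connecting maps
\[
\Ext_R^{i-1}(k(\fp),M_j)\lra\Ext_R^{i}(k(\fp),M_{j-1})
\]
are surjective. Thus $\Ext_R^i(k(\fp),M)$ is a quotient of $\Ext_R^{i-h}(k(\fp),M_h)$, which is zero for $i<h+r$.
\end{proof}

\begin{remark}
We do not know whether the bound in Theorem~\ref{thm:2} is optimal for every prime of every noetherian ring. The version of Gruson's conjecture for a polynomial ring localized at a maximal ideal, also stated in \cite{Tho}, is not addressed here.
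\end{remark}

\section{Examples}
\label{sec:exa}

The first three examples concern the range of degrees, the constant, and the uniformity statement in Theorem~\ref{thm:1}.

\begin{example}
\label{exa:range}
Let $\fp$ be any prime of any noetherian ring $R$, put $h=\dim R_\fp$, and let $B$ be a big Cohen--Macaulay module over $R_\fp$. By \eqref{eq:big} one has
\[
\Tor^R_{h-1}(k(\fp),B^\vee)=0\ne\Tor_h^R(k(\fp),B^\vee)\,,
\]
and $\Ext_{R_\fp}^*(k(\fp),B)$ behaves in the same way. Thus both inequalities in Theorem~\ref{thm:1} fail for $n=h-1$, whatever the constant.
\end{example}

\begin{example}
For a field $k$, the ring $R=k[[x_1,\dots,x_d,y_1,\dots,y_v]]/(\bsy)^2$ is Cohen--Macaulay and $R/(\bsx)$ has length $v+1$, so $\rho(R)\le v$. The first syzygy of $M=R/(\bsy)$ is $M^v$, so $\beta_n(M)=v^n$. Hence $\rho(R)=v$, and the first inequality in Proposition~\ref{prp:local} is an equality for all $n\ge0$.
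\end{example}

\begin{example}
\label{exa:nonuniform}
Hochster's construction in \cite{Hoc73}, applied to the rings $k[t^v,\dots,t^{2v-1}]$ for $v\ge2$, gives a one-dimensional noetherian domain whose local rings have unbounded embedding dimension. The residue field of a local ring of embedding dimension $v$ has $\beta_1=v$ and $\beta_2\ge\binom v2$. Over this domain, therefore, no single constant works for all primes.
\end{example}

The degree $d-1$ in Proposition~\ref{prp:finite} cannot be lowered, even for regular rings.

\begin{example}
\label{exa:pure}
Let $d\ge2$ and $t\ge1$. By Eisenbud and Schreyer \cite{ES}, there is a graded module $M$ of finite length over $k[x_1,\dots,x_d]$ with a pure resolution in degrees
\[
(a_0,\dots,a_d)=(0,\,t,\,2t,\,\dots,\,(d-1)t,\,(d-1)t+1)\,.
\]
By the formula of Herzog and K\"uhl \cite{HK}, its Betti numbers $\beta_i(M)$ are proportional to the products $\prod_{j\ne i}|a_j-a_i|^{-1}$. Over the localization at the origin one thus has
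\[
\frac{\beta_{d-1}(M)}{\beta_{d-2}(M)}=\frac{(d-2)!\,t^{d-1}(t+1)}{(d-1)!\,t^{d-1}}=\frac{t+1}{d-1}\,,
\]
which is unbounded as $t$ grows.
\end{example}

The last two examples concern Theorem~\ref{thm:2}. The first shows that it improves on the earlier results even as a statement about vanishing.

\begin{example}
\label{exa:better}
Let $R=\mathbb Q[[z]][x_1,\dots,x_e]$ with $e\ge2$, and let $\fp=zR$. This prime has height one and $R/\fp$ is countable, so $\Ext_R^*(k(\fp),-)$ is rigid from degree $2$ on. The bound from \cite{CFT} is $\dim R_\fp+\dim R/\fp=e+1$. The bound $\dim R_\fp+\projdim_RR_\fp$ from \cite{CIM} is at least $3$. Indeed, $R[z^{-1}]$ is a polynomial ring over the uncountable field $\mathbb Q((z))$ and $R_\fp[z^{-1}]$ is its field of fractions, so $\projdim_RR_\fp\ge2$ by Theorem~\ref{thm:gruson}.
\end{example}

\begin{example}
Let $R=\mathbb C[x,y,z]$, with field of fractions $Q$. The assertion that $\Ext_R^2(Q,M)=0$ implies $\Ext_R^3(Q,M)=0$ for all $R$-modules $M$ is equivalent to the Continuum Hypothesis. If $|\mathbb C|=\aleph_1$, then it holds by \eqref{eq:flat}. Otherwise it fails for $M=R$, by Theorem~\ref{thm:gruson}. It is pointed out in \cite{CIM} that the bound obtained there may depend on set theory; this example shows that the true range of rigidity does.
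\end{example}

\end{document}
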